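\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{cnv}[nul]{Convention}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{qst}{Open Question}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
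\newcommand{\Einf}{\mathbb{E}_{\infty}}
\newcommand{\Sus}{\Sigma^{\infty}_+}
\newcommand{\KZ}{\mathrm{K}(\Z,n+1)}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}

\title{The homotopy rings of Snaith constructions on Wilson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By inverting the bottom cell of a Wilson space, Chatham, Hahn and Yuan built for each prime $p$ and each $h\ge 0$ a ring spectrum $R_h$. They proved that it is even, Landweber exact and of height $h+1$. We compute the ring $\pi_*R_h$ and its formal group, at all primes and heights. The ring is polynomial over $\Z_{(p)}[x^{\pm1}]$. For $h\ge1$ it is obtained from $\BP_*$ by adjoining free variables and a generic lift of a trivialization of the top exterior power of the formal group along the height $h+1$ locus. This determines which even ring spectra receive a homotopy ring map from $R_h$. We also show that the infinite height variants of $R_h$ are wedges of suspensions of $\BP$.
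\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Snaith's equivalence $\Sus\CP[\beta^{-1}]\simeq \mathrm{KU}$ \cite{Snaith} is both a construction and a calculation. It tells us that the left side has homotopy ring $\Z[\beta^{\pm1}]$ and carries the multiplicative formal group. Chatham, Hahn and Yuan extended the construction to every chromatic height. The purpose of this paper is to extend the calculation.

\begin{cnstr}[\cite{CHY}]
Localize at a prime $p$, and put $\nu(h)=1+p+\cdots+p^h$. For $1\le j\le\nu(h)$ let
\[W_{h,2j}=\Omega^\infty\Sigma^{2j}\BP\langle h\rangle,\qquad R_{h,2j}=\Sus W_{h,2j}[x^{-1}],\]
where $x$ generates $\pi_{2j}W_{h,2j}$. For $j=\nu(h)$ these are written $W_h$ and $R_h$.
\end{cnstr}

\begin{thm}[{\cite[Theorem 1.13]{CHY}}]\label{thm:CHY}
The groups $\pi_*R_h$ are free over $\Z_{(p)}$ and concentrated in even degrees, $R_h$ is Landweber exact, and $L_{K(m)}R_h=0$ exactly when $m>h+1$.
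\end{thm}

It is asked in \cite[Open Question 2]{CHY} what the ring $\pi_*R_h$ and its formal group actually are. In the first case beyond Snaith's, our answer includes the following.

\begin{thm}
At $p=2$, the homotopy ring of $R_1=\Sus\BU\langle6\rangle[x^{-1}]$ is a polynomial algebra over $\Z_{(2)}[x^{\pm1}]$. For a suitable complex orientation, $v_1,v_3,v_5,\dots$ are among the polynomial generators, and $v_2=x+2a+v_1a'$ for two further generators $a$ and $a'$.
\end{thm}

\subsection{The calculation at a general prime and height}

\begin{cnv}
Since $R_0$ is known, we fix $h\ge1$, and set
\[n=h+1,\qquad k=\nu(h),\qquad d=\gcd(n,p-1)=\gcd(k,p-1),\qquad \epsilon=(-1)^{n-1}.\]
The $v_i$ are the Hazewinkel generators, with $v_0=p$. We write $I_m=(v_0,\dots,v_{m-1})$ and $I=I_n$. The symbol $\z$ denotes a set of variables with countably infinitely many members in each degree divisible by $2d$.
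\end{cnv}

The ring $C=v_n^{-1}\BP_*/I$ carries the universal $p$-typical formal group law $\Gamma$ of height exactly $n$. Over it lies the pro-finite \'etale group scheme
\[\Delta=\Spec D=\Hom(\Lambda^n\Gamma,\Gm),\]
a form of $\Z_p$ that we recall in Section \ref{sec:det}. It has a function $x$ of degree $2k$, and $D[x^{-1}]$ classifies trivializations $\Lambda^n\Gamma\cong\Gm$. We will see in Corollary \ref{cor:Dpoly} that
\[D[x^{-1}]=\F_p[x^{\pm1}]\,[\,\xi_r\ (r\ge1),\ v_i\ (i>n,\ n\nmid i)\,]\]
is a polynomial algebra, with $|\xi_r|=2k$. For $r\ge0$, express $v_{(r+1)n}$ in these generators, and let $\varphi_r$ be a homogeneous lift of the result to $\Z_{(p)}$-coefficients. For instance, we may take $\varphi_0=\epsilon x^{p-1}$.

\begin{dfn}\label{dfn:A}
Let $A_h$ be the polynomial algebra
\[A_h=\Z_{(p)}[x^{\pm1}]\,[\,v_i\ (n\nmid i),\ \ \xi_r\ (r\ge1),\ \ a_{r,j}\ (r\ge0,\ 0\le j<n)\,],\]
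made into a graded $\BP_*$-algebra by the formulas
\[v_{(r+1)n}=\varphi_r+p\,a_{r,0}+v_1a_{r,1}+\cdots+v_{n-1}a_{r,n-1}\qquad(r\ge0).\]
\end{dfn}

Our main result is the following.

\begin{thm}\label{thm:main}
For every prime $p$ and every $h\ge1$, there is a $p$-typical complex orientation of $R_h$ and an isomorphism of graded $\BP_*[x^{\pm1}]$-algebras
\[\pi_*R_h\cong A_h[\z].\]
In particular, $\pi_*R_h$ is a polynomial algebra over $\Z_{(p)}[x^{\pm1}]$ on homogeneous generators, among which are $v_1,\dots,v_h$.
\end{thm}

\begin{rmk}
Each assertion of Theorem \ref{thm:CHY} can be read off from this formula, since $v_1,\dots,v_h$ are polynomial generators and $v_n\equiv\epsilon x^{p-1}$ modulo $I$. By Landweber exactness, the formula also determines the multiplicative homology theory: $(R_h)_*X\cong A_h[\z]\otimes_{\BP_*}\BP_*X$.
\end{rmk}

\subsection{Orientations and the infinite height case}

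\begin{thm}\label{thm:orient}
Let $B$ be a $p$-local homotopy commutative ring spectrum with even homotopy groups and a chosen $p$-typical orientation. Let $y\in\pi_{2k}B$ be a unit. The following are equivalent:
\begin{enumerate}
\item There is a homotopy ring map $R_h\to B$ sending $x$ to $y$.
\item There is a $\BP_*$-algebra map $D\to B_*/I$ sending $x$ to $y$.
\end{enumerate}
In particular, a Morava $E$-theory $E_{\kappa,\Gamma}$ of height $n$ receives a homotopy ring map from $R_{n-1}$ if and only if $\Lambda^n\Gamma\cong\Gm$.
\end{thm}

No completeness or flatness is required of $B$. The last sentence was proved for $n=2$ in \cite[Corollary 6.29]{CHY}, and it answers the first half of \cite[Open Question 3]{CHY}. The remaining rings $R_{h,2j}$ are much simpler, and the next result answers \cite[Open Questions 5 and 8]{CHY}.

\begin{thm}\label{thm:infinite}
Let $1\le j<\nu(h)$. For a suitable $p$-typical orientation, $\pi_*R_{h,2j}$ is a polynomial algebra over $\BP_*[x^{\pm1}]$. Hence $R_{h,2j}$ is a wedge of even suspensions of $\BP$. So is $\Sus\mathrm{BSU}[x_4^{-1}]$, at every prime.
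\end{thm}

\subsection{Relation to earlier work}
We know of no earlier determination of the ring $\pi_*R_h$ for any $h\ge1$. Its $K(n)$-localization is computed additively in \cite[Theorem 1.14]{CHY}, and is related there to Westerland's $K(n)$-local Snaith construction on $\KZ$ \cite{Westerland}. The chromatic Nullstellensatz \cite{BSY} gives $\Einf$-maps from $R_h$ to Morava $E$-theories of suitable algebraically closed fields.

Our input from topology is the Hopf ring of Ravenel and Wilson \cite{RW77}, the Morava $K$-theory of $\KZ$ \cite{RW80,HL}, and the analysis of the Tamanoi Bockstein in \cite[\S5]{CHY}. Exact sequences relating the Morava $K$-theories of the spaces $W_{h,2j}$ were found by Ravenel, Wilson and Yagita \cite{RWY} and by Kashiwabara and Wilson \cite{KW}; see also Ando and Strickland \cite{AS} for $\BU\langle6\rangle$. Proposition \ref{prop:field} is a sequence of this kind, and we give a direct proof. To pass from fields to an integral statement we borrow two devices from affine geometry: Jouanolou's affine torsor \cite{Jou}, and the fiber product argument familiar from Schanuel's lemma and from Danielewski's work on cancellation.

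\subsection{A remaining question}
The isomorphism of Theorem \ref{thm:main} depends on choices, and it says nothing about the $\Einf$-structure.

\begin{qst}
Can the generators be chosen so that the power operations on $\pi_*R_h$ have a usable description?
\end{qst}

\subsection{Organization}
Section \ref{sec:wilson} collects facts about the homology of Wilson spaces. In Section \ref{sec:infinite} we present $\pi_*R_{h,2j}$ as a quotient of $\BP_*R_{h,2j}$, which already proves Theorem \ref{thm:infinite}. Section \ref{sec:witt} shows that $\pi_*R_h$ is unchanged by adjoining the variables $\z$. Section \ref{sec:det} finds equations for $\Delta$. In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:orient}, assuming a resolution of the group scheme $\Spec\BP_*W_h$. That resolution is constructed in Section \ref{sec:koszul}.

\subsection{Conventions}
Rings are commutative and evenly graded. Ring maps, points of affine schemes and polynomial generators are homogeneous. We forget the grading when testing flatness or computing over a field.

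An $S$-algebra $S'$ is \emph{stably polynomial} if $S'[\z]\cong S[\z]$ over $S$. We use the same words for affine schemes. Every auxiliary variable and module generator to which we apply this notion will have degree divisible by $2d$. Stably polynomial extensions are closed under base change and composition. They are also closed under countable composition, as one sees by splitting $\z$ into countably many copies of itself and using one copy at each step.

\section{The homology of Wilson spaces}\label{sec:wilson}

\begin{rec}[\cite{Wilson,RW77}; see also {\cite[Remark 4.4]{CHY}}]\label{rec:poly}
For $1\le j\le k$ the space $W_{h,2j}$ has even cells. Thus $H_j=\BP_*W_{h,2j}$ is a bicommutative Hopf algebra, free over $\BP_*$. For $j<k$, the $\Z_{(p)}$-homology and the $\BP$-homology are polynomial, on generators of degrees congruent to $2j$ modulo $2(p-1)$. We write
\[G_j=\Spec H_j,\qquad G=G_k.\]
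The class $x\in H_j$ is primitive, so it is an additive function on $G_j$.
\end{rec}

\begin{rec}[{\cite[\S4]{RW77}, \cite[\S16]{BJW}}]\label{rec:RW}
The indecomposables $\mathcal Q_j$ of $\BP_*(\Omega^\infty\Sigma^{2j}\BP)$ form a ring under the $\circ$-product. We call $j$ the weight. The complex orientation gives classes $b_i$ of weight $1$ and degree $2i$, and $v_i$ gives a class $w_i=[v_i]$ of weight $1-p^i$ and degree $0$. With $b(s)=\sum_{i\ge1}b_is^i$, one has
\begin{equation}\label{eq:RW}
b([p](s))=[p]_w(b(s)),
\end{equation}
where $[p]_w$ is the $p$-series with each $v_i$, $i\geq1$, replaced by $w_i$. The ring $\mathcal Q_*$ is a quotient of
\[\mathcal B=\BP_*[w_1,w_2,\dots;\,b_1,b_p,b_{p^2},\dots].\]
Lift the other $b_i$ to $\mathcal B$, and let $r_i\in\mathcal B$ be the coefficient of $s^{p^i}$ in the difference of the two sides of \eqref{eq:RW}. Then $r_1,r_2,\dots$ is a regular sequence of elements of weight $1$, and $\mathcal Q_*=\mathcal B/(r_1,r_2,\dots)$.
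\end{rec}

\begin{lem}\label{lem:susp}
For $2\le j\le k$, the dual of $H_j$ is a power series ring over $\BP_*$. The double suspension $b_1\circ(-)$ identifies the indecomposables of $H_{j-1}$ with the primitives of $H_j$. Both statements persist after base change.
\end{lem}

\begin{proof}
Apply the bar spectral sequence twice, starting from the polynomial algebra $\mathrm H_*(W_{h,2j-2};\Z_{(p)})$. The first application gives an exterior algebra on the suspended indecomposables. The second collapses, by evenness, to a divided power coalgebra on their double suspensions. So the cohomology of $W_{h,2j}$ is polynomial, on generators dual to the double suspensions. This lifts to $\BP$ because the Atiyah--Hirzebruch spectral sequences collapse.
\end{proof}

\begin{dfn}
For $i\ge0$, let $\beta_i=b_1^{\circ(j-1)}\circ b_{p^i}\in H_j$. We normalize $x$ so that $x=\beta_0$. These classes come from a map $\Sigma^{2j-2}\CP\to W_{h,2j}$, so they are primitive when $j\ge2$.
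\end{dfn}

\begin{lem}\label{lem:betagen}
For $j<k$, the classes $\beta_0,\beta_1,\dots$ belong to a set of polynomial generators of $H_j$.
\end{lem}

\begin{proof}
Stabilization maps the indecomposables of $\mathrm H_*(W_{h,2j};\F_p)$ to $\mathrm H_*(\BP\langle h\rangle;\F_p)$, and from there to the dual Steenrod algebra. The image of $\beta_i$ is dual to the operation that raises a class of degree $2$ to its $p^i$th power, so it is nonzero. The $\beta_i$ have distinct degrees, so they are linearly independent modulo decomposables and $I_\infty$.
\end{proof}

The next lemma rests on a variant of the calculation in \cite[\S8]{CHY}.

\begin{lem}\label{lem:move}
Let $S$ be a $\BP_*$-algebra and let $c\in IS$ have degree $2k$. There is a point $g\in G(S)$ with $x(g)=c$.
\end{lem}

\begin{proof}
The coefficient of $s^p$ in \eqref{eq:RW} gives $w_1b_1^p=v_1b_1-pb_p$. The coefficient of $s^{p^j}$ gives $w_jb_1^{p^j}\equiv v_jb_1$ modulo $(I_j,w_1,\dots,w_{j-1})$. Multiplying by $b_1^{\nu(j-1)-1}$, we find by induction on $j$ that
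\[w_jb_1^{\nu(j)-1}\equiv v_jb_1^{\nu(j-1)}\pmod{I_j}\]
in $\mathcal Q_*$. One further $\circ$-product with $b_1$ kills decomposables, and so turns these into relations in the Hopf ring itself.

For $1\le j\le h$, multiplication by $v_j$ on $\BP\langle h\rangle$ induces a homomorphism $G_{k-p^j+1}\to G$. It pulls $x$ back to $[v_j]\circ b_1^{\circ k}$. Since $k\ge\nu(j)$, this is congruent to $v_j\beta_0$ modulo $I_j$, and for $j=1$ it equals $v_1\beta_0-p\beta_1$. By Lemma \ref{lem:betagen}, we may prescribe $\beta_0$ and $\beta_1$ freely on a point of $G_{k-p^j+1}$. Hence the subgroup $x(G(S))$ contains $(I_2S)_{2k}$, and by induction on $j$ it contains $(I_{j+1}S)_{2k}$ for all $j\le h$.
\end{proof}

\section{The infinite height case}\label{sec:infinite}

\begin{prop}\label{prop:slice}
Let $1\le j\le k$ and $R=R_{h,2j}$. Then
\[\BP_*R=H_j[x^{-1}]=\pi_*R\,[\beta_1,\beta_2,\dots]\]
is polynomial over the Hurewicz image of $\pi_*R$. Hence $\pi_*R\cong H_j[x^{-1}]/(\beta_1,\beta_2,\dots)$. The $\BP_*$-algebra structure on this quotient is induced by a $p$-typical orientation of $R$.
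\end{prop}

\begin{proof}
As in \cite[Theorem 3.3]{CHY}, dividing the map $\Sigma^{2j-2}\CP\to R$ by $x$ gives a complex orientation $\tau$ of $R$. Let $\tau'$ be its $p$-typicalization. It identifies $\BP_*R$ with $\pi_*R[t_1,t_2,\dots]$.

In $(\BP\otimes R)^*\CP$, expand in powers of the orientation $t$ of $\BP$. The coefficient of $t^{p^i}$ in $\tau'$ is $\pm t_i$ plus an element of $\pi_*R[t_1,\dots,t_{i-1}]$, and all earlier coefficients lie in that subring. The same is true of $\tau$, which is a power series in $\tau'$ over $\pi_*R$ with leading coefficient $1$. But the coefficient of $t^{p^i}$ in $x\tau$ is $\beta_i$. This proves the first claim.

Over $\BP_*R$, and hence over the quotient, the formal group laws of $\BP$ and of $R$ are strictly isomorphic. Changing the orientation of $R$ by this isomorphism gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
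The first assertion follows from Proposition \ref{prop:slice} and Lemma \ref{lem:betagen}. A $\BP_*$-basis of $\pi_*R_{h,2j}$ then defines an equivalence from a wedge of even suspensions of $\BP$. Finally, $\mathrm{BSU}\simeq\prod_{j=2}^pW_{1,2j}$ as $p$-local infinite loop spaces. So $\Sus\mathrm{BSU}[x_4^{-1}]$ is the smash product of $R_{1,4}$ with a connective spectrum having even cells.
\end{proof}

For $j=k$ this argument is unavailable, because $H_k$ is not polynomial. The rest of the paper treats that case.

\section{Splitting off Witt vectors}\label{sec:witt}

Give $\pi_*R_h$ the $\BP_*$-algebra structure of Proposition \ref{prop:slice}. The goal of this section is the following.

\begin{thm}\label{thm:absorb}
There is an isomorphism of $\BP_*[x^{\pm1}]$-algebras $\pi_*R_h\cong\pi_*R_h[\z]$.
\end{thm}

We will find Witt vector factors of $G$ on which every $\beta_i$ vanishes. Let $\W_e$ denote the group of $p$-typical Witt vectors over $\BP_*$, with coordinates in degrees $2e,2ep,2ep^2,\dots$.

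\begin{cnstr}\label{cnstr:theta}
Let $X$ be $W_h$ or $\BU$, and let $f\colon(\CP)^{\wedge m}\to X$ be a map. Evaluating a point $\chi$ of $\Spec\BP_*X$ on the images of the standard homology basis gives a power series $g_\chi(t_1,\dots,t_m)$ with constant term $1$. We have $g_{\chi+\chi'}=g_\chi g_{\chi'}$. Factor it uniquely as
\[g_\chi=\prod_{\mu\neq0}(1-c_\mu t^\mu)^{-1}.\]
For a multi-index $\mu$ whose entries have greatest common divisor $1$, the sequence $(c_\mu,c_{p\mu},c_{p^2\mu},\dots)$ defines a homomorphism
\[\Theta_{f,\mu}\colon\Spec\BP_*X\to\W_{|\mu|}.\]
The coefficient of $t^{p^r\mu}$ in $t_1\partial_{t_1}\log g_\chi$ is $\mu_1$ times the $r$th ghost component of $\Theta_{f,\mu}(\chi)$.
\end{cnstr}

Call a homomorphism $\Spec\BP_*\BU\to\W_e$ \emph{good} if its first coordinate is nonzero in $\mathrm H_{2e}(\BU;\F_p)$. The usual decomposition of the big Witt vectors provides one for each $e$ prime to $p$.

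\begin{lem}\label{lem:good}
Any family of good homomorphisms, one for each $e$ prime to $p$, gives an isomorphism $\Spec\BP_*\BU\cong\prod_{p\nmid e}\W_e$.
\end{lem}

\begin{proof}
By Nakayama's lemma we may work modulo $I_\infty$. The primitives of $\bigotimes\cO(\W_e)$ are then spanned by the $p^r$th powers of the first coordinates. These have distinct degrees, and nonzero images in the domain $\mathrm H_*(\BU;\F_p)$. So the map of Hopf algebras is injective. The two sides have the same Poincar\'e series.
\end{proof}

The $p$-typicalized Todd orientation $\BP\to\mathrm{ku}$ kills $v_i$ for $i\ge2$ and factors through $\BP\langle h\rangle$. Together with the Bott map, it gives an infinite loop map $\rho\colon W_h\to\BU$. Write $\tau(L)=(L-1)+\cdots$ for the corresponding $K$-theory class on $\CP$, a power series in $L-1$. We use two maps:
\begin{itemize}
\item the map $f\colon(\CP)^{\wedge k}\to W_h$ given by the product of the orientation classes, for which $\rho f$ classifies $\tau(L_1)\cdots\tau(L_k)$;
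\item the map $f'\colon\CP\wedge\CP\to\BU$ classifying $(L_1-1)\tau(L_2)$.
\end{itemize}

\begin{lem}\label{lem:goodex}
The homomorphism $\Theta_{f',(a,p^i)}$ is good if $p\nmid a$ and $0<a<p^i$. The homomorphism $\Theta_{\rho f,\mu}$ is good if $\mu=(1,p^{i_2},\dots,p^{i_k})$ with $0<i_2<\cdots<i_k$.
\end{lem}

\begin{proof}
Modulo decomposables, $c_\mu$ is the image of the homology class dual to $t^\mu$. Pair it with the primitive class $e!\,\mathrm{ch}_e$, where $e=|\mu|$. On $\CP$, the class $(p^i)!\,\mathrm{ch}_{p^i}\bigl((L-1)^m\bigr)$ is $\sum_r(-1)^{m-r}\binom mr r^{p^i}$ times a generator. Modulo $p$ this number is $1$ for $m=1$ and $0$ for $m\ge2$. So in both cases the pairing is congruent to the multinomial coefficient $e!/\prod\mu_l!$. This is prime to $p$, because the entries of $\mu$ add without carries in base $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
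For each $0\le l\le k-1$, choose a multi-index $\mu(l)=(1,p^{i_2},\dots,p^{i_k})$ with $k^2<p^{i_2}<\cdots<p^{i_k}$. We require $l$ of the exponents $i_2,\dots,i_k$ to be congruent to $1$ modulo $n$, and the rest to be divisible by $n$. Put $e_l=|\mu(l)|$. Since $p^n\equiv1\pmod k$,
\begin{equation}\label{eq:degrees}
e_l\equiv l(p-1)\pmod k.
\end{equation}

Consider the $e_l$ together with the numbers $a+p^i$, for $p\nmid a$ and $0<a<k<p^i$. All are prime to $p$. They are distinct, by their base $p$ expansions and the inequality $k\ge3$. By Lemmas \ref{lem:good} and \ref{lem:goodex}, the maps $\Theta_{\rho f,\mu(l)}$ and $\Theta_{f',(a,p^i)}$ are therefore among the projections of a product decomposition of $\Spec\BP_*\BU$. Let $\W=\prod_l\W_{e_l}$ be the product of the factors of the first kind. The composite
\[\W\longrightarrow\Spec\BP_*\BU\xrightarrow{\ \rho^*\ }G\]
has the retraction $(\Theta_{f,\mu(l)})_l$. So $G\cong G'\times\W$.

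We claim that each $\beta_i$, $i\ge0$, vanishes on $\W$. If $p^i\le k^2$, then $\beta_i$ has smaller degree than every coordinate of $\W$, and the claim is clear. Suppose $p^i>k^2$. Let $c(t)$ and $c^\tau(t)=\sum c^\tau_jt^j$ be the grouplike series in $\BP_*\BU[[t]]$ defined by $L-1$ and by $\tau(L)$. The primitives of $\BP_*\BU$ have the basis $s_a$ given by $\sum s_at^a=t\partial_t\log c(t)$. Now $\rho_*\beta_i=\sigma\circ c^\tau_{p^i}$, where $\sigma$ is a primitive of degree $2k-2$ and $\circ$ is induced by the tensor product. So it suffices to treat $s_a\circ c^\tau_{p^i}$ for $0<a<k$.

The $\circ$-product with a grouplike element is a ring homomorphism. Hence $s_a\circ c^\tau_{p^i}$ is the coefficient of $t_1^at_2^{p^i}$ in $t_1\partial_{t_1}\log\bigl(c(t_1)\circ c^\tau(t_2)\bigr)$. Write $(a,p^i)=p^r(a',p^{i'})$ with $p\nmid a'$. Then $p^r<k$, so $p^{i'}>k$. By Construction \ref{cnstr:theta}, our coefficient is a multiple of a ghost component of $\Theta_{f',(a',p^{i'})}$, which vanishes on $\W$. This proves the claim.

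The $\beta_i$ are additive functions on $G$, so they are pulled back from $G'$. Proposition \ref{prop:slice} now gives
\[\pi_*R_h\cong\cO(G')[x^{-1}]/(\beta_1,\beta_2,\dots)\otimes_{\BP_*}\cO(\W).\]
By \eqref{eq:degrees}, the degrees $2e_lp^r$ of the coordinates of $\W$ are divisible by $2d$, and they meet every multiple of $2d$ modulo $2k$ infinitely often. After rescaling by powers of $x$, these coordinates form a copy of $\z$. Two copies of $\z$ form a copy of $\z$, so the theorem follows.
\end{proof}

\section{The determinant tower}\label{sec:det}

\begin{rec}\label{rec:det}
Let $\Gamma$ be a formal group of height $n$ over a perfect field, with Morava $K$-theory $K$. By \cite{RW80,HL}, the formal spectrum of $K^0\KZ$ is naturally the top exterior power $\Lambda^n\Gamma$, a formal group of dimension one and height one; see \cite[Theorem 6.10]{CHY}. Dually,
\[\Spec K_0\KZ=\Hom(\Lambda^n\Gamma,\Gm).\]
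Over the algebraic closure this is the profinite group $\Z_p$, on which $\mathrm{Aut}(\Gamma)$ acts through the reduced norm or its inverse, according to conventions. By descent we obtain the pro-finite \'etale group scheme $\Delta=\Spec D$ over $C=v_n^{-1}\BP_*/I$.

The Tamanoi Bockstein is an infinite loop map $\KZ\to W_h$. It induces a map of Hopf algebras $D\to C\otimes_{\BP_*}H_k$. By the proofs of \cite[Theorem 5.11 and Corollary 5.13]{CHY}, it carries a generator of the primitives to $x$. We call this generator $x$ as well. It satisfies $x^p=\epsilon v_nx$, and so identifies $\Delta/p$ with the kernel of
\[\wp\colon\Ga\to\Ga,\qquad\wp(\xi)=\xi^p-\epsilon v_n\xi.\]
\end{rec}

Put $C_j=\F_p[v_n^{\pm1},v_{n+1},\dots,v_{n+j}]$ and $m_r=(p^{(r+1)n}-1)/(p^n-1)$.

\begin{prop}\label{prop:equations}
There is a presentation $D=C[\xi_0,\xi_1,\dots]/(f_0,f_1,\dots)$ with $\xi_0=x$ and $f_0=\wp(\xi_0)$. For $r\ge1$,
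\[f_r=\wp(\xi_r)-\xi_0\,v_n^{1-m_r}\,v_{(r+1)n}-g_r,\qquad g_r\in C_{rn-1}[\xi_0,\dots,\xi_{r-1}].\]
\end{prop}

\begin{proof}
Adjoin to $C_j$ the field $\F_{p^n}$, a $(p^n-1)$st root $\lambda$ of $v_n$, and the first $j$ coefficients $t_1,\dots,t_j$ of a strict isomorphism with the Honda law $\Gamma_0$. We scale the $t_i$ by powers of $\lambda$ to have degree $0$. The result is a finite Galois extension $C'_j$ of $C_j$. The right unit formula gives
\begin{equation}\label{eq:lang}
t_j^{p^n}-t_j\ \in\ \pm\lambda^{1-p^{n+j}}v_{n+j}+C'_{j-1}.
\end{equation}
The Galois group of the whole tower over $C'_{j-1}\otimes_{C_{j-1}}C$ is $1+\Pi^j\mathrm{End}(\Gamma_0)$, where $\Pi^n=p$. Its top quotient $\F_{p^n}$ acts on $t_j$ by translations. For these facts see \cite[\S\S6.1--6.2]{Rav}.

The reduced norm carries $1+\Pi^{rn+1}\mathrm{End}(\Gamma_0)$ into $1+p^{r+1}\Z_p$. So $\Delta/p^{r+1}$ is defined over $C_{rn}$ and becomes constant over $C'_{rn}$. For $r\ge1$ and $a\in\F_{p^n}$, the reduced norm of $1+[a]p^r$ is $1+p^r\tr(a)$ modulo $p^{r+1}$. Here $\tr(a)=\sum_{i<n}a^{p^i}$.

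Fix $r\ge1$. Let $T$ be the coordinate ring of $\Delta/p^r$ over $C_{rn-1}$, and write $v=v_{(r+1)n}$. Then $\Delta/p^{r+1}$ is a torsor over $T[v]$ for the group $p^r\Delta/p^{r+1}\cong\ker\wp$. It is therefore given by an equation $\wp(\xi_r)=g$, where $g\in T[v]$ is well defined modulo $\wp(T[v])$.

Extend scalars to $T'=T\otimes_{C_{rn-1}}C'_{rn-1}$. The torsor is now split by adjoining $t_{rn}$, and $a\in\F_{p^n}$ acts on it as translation by $\pm x\tr(a)$. So it is the torsor generated by $\pm x\tr(t_{rn})$. We have
\[\wp\bigl(x\tr(t_{rn})\bigr)=\epsilon v_nx\,(t_{rn}^{p^n}-t_{rn}).\]
By \eqref{eq:lang}, after possibly changing the sign of $\xi_r$,
\[g-xv_n^{1-m_r}v=\wp(\eta)+g_r\qquad\text{with }\eta\in vT'[v],\ g_r\in T'.\]
Setting $v=0$ shows that $g_r\in T$. Since $v_n$ is a unit, comparing successive powers of $v$ shows that the coefficients of $\eta$ lie in $T$ too. Replace $\xi_r$ by $\xi_r-\eta$.
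\end{proof}

\begin{cor}\label{cor:Dpoly}
The ring $D[x^{-1}]$ is polynomial over $\F_p[x^{\pm1}]$ on the $\xi_r$ with $r\ge1$ and the $v_i$ with $i>n$ and $n\nmid i$. After inverting $x$, and modulo $f_0,\dots,f_{r-1}$, the element $f_r$ equals $v_{(r+1)n}-\varphi_r$ up to a sign and a power of $x$.
\end{cor}

\begin{proof}
Solve $f_0=0$ for $v_n$, and then solve each $f_r=0$ in turn for $v_{(r+1)n}$.
\end{proof}

The $\BP_*$-algebra $A_h$ does not depend on the choice of the lifts $\varphi_r$, since a change of lift can be absorbed into $a_{r,0}$. We choose lifts involving no new monomials.

\section{The homotopy ring of \texorpdfstring{$R_h$}{Rh}}\label{sec:main}

The locus in $\Spec\BP_*$ where the height is at most $n$ is not affine. We replace it by its Jouanolou torsor, the spectrum of
\[J=\BP_*[u_0,\dots,u_n]/(v_0u_0+\cdots+v_nu_n-1).\]
If $S$ is a $J$-algebra then $S/I$ is a $C$-algebra, and Recollection \ref{rec:det} gives a homomorphism $G(S)\to\Delta(S/I)$. We defer the proof of the following statement to Section \ref{sec:koszul}.

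\begin{thm}\label{thm:resolution}
There is a homomorphism $\partial\colon P\to G_J$ of affine group schemes over $J$ such that:
\begin{enumerate}
\item Both $P$ and $\ker\partial$ are stably polynomial over $J$.
\item For every $J$-algebra $S$, the sequence $P(S)\to G(S)\to\Delta(S/I)\to0$ is exact.
\end{enumerate}
\end{thm}

We compare $G_J$ with an explicit scheme that maps to $\Delta$ in the same way.

\subsection{An explicit model}

\begin{lem}\label{lem:linear}
Let $\Lambda^\bullet$ be the Koszul complex of a finite sequence of elements that generate the unit ideal of a ring $S$. For any cycle $c\in\Lambda^i$, the scheme of elements of $\Lambda^{i+1}$ with boundary $c$ is stably polynomial over $S$. In particular, if $S$ is a $\BP_*$-algebra with $I_{n+1}S=S$, then $S\otimes_{\BP_*}J$ is stably polynomial over $S$.
\end{lem}

\begin{proof}
The complex is bounded and split exact. So the equation has a solution, and the solutions are a translate of a stably free module of cycles. For the last statement, take $c=1\in\Lambda^0$.
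\end{proof}

\begin{cnstr}
Lift each $f_r$ to $\tilde f_r\in J[\xi_0,\dots,\xi_r]$, using $u_n$ for $v_n^{-1}$, and set
\[Z=\Spec J[\xi_r,a_{r,j}\mid r\ge0,\ 0\le j<n]\big/\bigl(\tilde f_r-\textstyle\sum_jv_ja_{r,j}\bigr).\]
For every $J$-algebra $S$, the evident map $Z(S)\to\Delta(S/I)$ is onto.

Choose polynomials $\phi_{r,i}$ with
\[\tilde f_r(\xi')-\tilde f_r(\xi)=\sum_{i\le r}\phi_{r,i}(\xi,\xi')(\xi_i'-\xi_i),\]
where $\phi_{r,r}$ is the difference quotient of $\wp$. A \emph{path} starting at a point $(\xi,a)$ of $Z$ consists of a vector $(s_{r,j})_{j<n}$ and an alternating matrix $(s_{r,jl})_{j,l<n}$ for each $r\ge0$. Its \emph{endpoint} is the point $(\xi',a')$ of $Z$ given by
\begin{equation}\label{eq:path}
\xi'_r=\xi_r+\sum_jv_js_{r,j},\qquad
a'_{r,j}=a_{r,j}+\sum_{i\le r}\phi_{r,i}(\xi,\xi')\,s_{i,j}+\sum_lv_ls_{r,jl}.
\end{equation}
The two ends of a path have the same image in $\Delta$.
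\end{cnstr}

\begin{lem}\label{lem:paths}
If two points of $Z(S)$ have the same image in $\Delta(S/I)$, then the scheme of paths from one to the other is stably polynomial over $S$.
\end{lem}

\begin{proof}
Suppose the $s_{i,\bullet}$ with $i<r$ satisfy their equations. Put
\[\phi=\phi_{r,r}(\xi,\xi'),\qquad\eta=\xi'_r-\xi_r,\qquad\alpha_j=a'_{r,j}-a_{r,j}-\sum_{i<r}\phi_{r,i}s_{i,j}.\]
The equations of $Z$ give $\sum_jv_j\alpha_j-\phi\eta=0$. Thus $(\eta,\alpha)$ is a $1$-cycle in the Koszul complex of $(-\phi,v_0,\dots,v_{n-1})$. The $r$th equations in \eqref{eq:path} say exactly that $(s_{r,j},s_{r,jl})$ is a $2$-chain with this boundary.

Since $\xi'_r\equiv\xi_r$ modulo $I$, we have $\phi\equiv-\epsilon v_n$ modulo $I$. So the sequence generates the unit ideal. By Lemma \ref{lem:linear}, the scheme of paths is a countable composite of stably polynomial extensions.
\end{proof}

\begin{prop}\label{prop:schanuel}
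There is an isomorphism of $J$-algebras $\cO(G_J)[\z]\cong\cO(Z)[\z]$ under which $x\equiv\xi_0$ modulo $I$.
\end{prop}

\begin{proof}
Both $G(S)$ and $Z(S)$ surject onto $\Delta(S/I)$. Applying this to the universal points gives maps of $J$-schemes $\theta\colon Z\to G_J$ and $\psi\colon G_J\to Z$ that preserve the image in $\Delta$. Let $Y$ be the affine $J$-scheme of quadruples $(\zeta,g,\pi,\sigma)$, where $\zeta\in Z$, $g\in G_J$ and $\pi\in P$ satisfy
\[g=\theta(\zeta)+\partial\pi,\]
and $\sigma$ is a path from $\psi(g)$ to $\zeta$.

Choose $\zeta$ and $\pi$ first. They determine $g$, and $\psi(g)$ has the same image in $\Delta$ as $\zeta$. By Lemma \ref{lem:paths}, $Y$ is stably polynomial over $Z\times_JP$, and hence over $Z$.

Alternatively, choose $g$ and the coordinates of $\sigma$ first. These coordinates are free variables, and they determine $\zeta$. The point $g-\theta(\zeta)$ maps to zero in $\Delta$. By Theorem \ref{thm:resolution}, the possible $\pi$ form a translate of $\ker\partial$. So $Y$ is also stably polynomial over $G_J$.

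Thus both algebras in the statement are isomorphic to $\cO(Y)[\z]$. On $Y$ we have $x(g)\equiv\xi_0(\zeta)$ modulo $I$.
\end{proof}

\subsection{Inverting the bottom cell}

\begin{prop}\label{prop:stable}
There is an isomorphism of $\BP_*[x^{\pm1}]$-algebras $\BP_*R_h[\z]\cong A_h[\z]$.
\end{prop}

\begin{proof}
For a $J$-algebra $S$ and $f\in S_{2k}$, define the $J[y^{\pm1}]$-algebra
\[S\{f\}=S[y^{\pm1},c_0,\dots,c_{n-1}]\big/\bigl(y-f-\textstyle\sum_jv_jc_j\bigr).\]
Translating the $c_j$ shows that it depends only on $f$ modulo $I$. So Proposition \ref{prop:schanuel} gives
\[\cO(G_J)\{x\}[\z]\cong\cO(Z)\{\xi_0\}[\z].\]
We identify the two sides.

By Lemma \ref{lem:move}, there is a point $g_0\in G(J[c_0,\dots,c_{n-1}])$ with $x(g_0)=\sum v_jc_j$. Translation by $g_0$ is an automorphism of $\cO(G_J)[c]$ carrying $x$ to $x+\sum v_jc_j$. Hence
\[\cO(G_J)\{x\}\cong(J\otimes_{\BP_*}\BP_*R_h)[c],\]
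with $y$ corresponding to $x$.

On the other side, eliminate $\xi_0$. Then $\cO(Z)\{\xi_0\}$ is built from $J[y^{\pm1},c]$ in steps. At step $r$ we adjoin $\xi_r$, if $r\ge1$, and then adjoin the $a_{r,j}$ subject to $\tilde f_r=\sum v_ja_{r,j}$. The outcome of a step is unchanged if we alter $\tilde f_r$ by an element of the ideal generated by $I$, or multiply it by a unit, since we can translate or rescale the $a_{r,j}$. By Corollary \ref{cor:Dpoly}, we may therefore replace each $\tilde f_r$ in turn by $v_{(r+1)n}-\varphi_r$, with $y$ in place of $x$. Hence
\[\cO(Z)\{\xi_0\}\cong(J\otimes_{\BP_*}A_h)[c].\]

It remains to remove $J$. The relation $x^p=\epsilon v_nx$ holds in $H_k/I$, because it holds after inverting $v_n$ and $H_k$ is free over $\BP_*$. So $v_n\equiv\epsilon x^{p-1}$ modulo $I$, in $\BP_*R_h$ as well as in $A_h$. Thus $I_{n+1}$ generates the unit ideal in both rings, and Lemma \ref{lem:linear} applies.
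\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:absorb}, Proposition \ref{prop:slice} and Proposition \ref{prop:stable} give isomorphisms of $\Z_{(p)}[x^{\pm1}]$-algebras
\[\pi_*R_h\ \cong\ \pi_*R_h[\z]\ \cong\ \BP_*R_h[\z]\ \cong\ A_h[\z].\]
For the second, note that $|\beta_i|=2(k-1+p^i)$ is divisible by $2d$. The first and third are maps of $\BP_*$-algebras. The second is a map of $\pi_*R_h$-algebras, and so carries the formal group law of $R_h$ to one that is strictly isomorphic to the law coming from $\BP$. Transport this strict isomorphism back to $\pi_*R_h$ and use it to change the orientation. The composite then becomes a map of $\BP_*$-algebras.
\end{proof}

\subsection{Orientations}

\begin{proof}[Proof of Theorem \ref{thm:orient}]
Since $W_h$ has even cells, homotopy ring maps $\Sus W_h\to B$ correspond to $\BP_*$-algebra maps $H_k\to B_*$. Those sending $x$ to a unit extend uniquely to homotopy ring maps out of the telescope $R_h$. Indeed, the $\lim^1$ terms for $R_h$ and $R_h\otimes R_h$ vanish by evenness.

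So (1) says that there is a $\BP_*$-algebra map $\BP_*R_h\to B_*$ with $x\mapsto y$. By Proposition \ref{prop:stable}, this is equivalent to the existence of such a map out of $A_h$. As $A_h/I=D[x^{-1}][a_{r,j}]$, such a map yields (2). Conversely, given (2), lift the images of the $\xi_r$ to $B_*$. Then $v_{(r+1)n}-\varphi_r$ lies in $IB_*$, so we can choose values for the $a_{r,j}$.

Finally, let $B=E_{\kappa,\Gamma}$ have height $n$. Then $B_*/I$ is a graded field, and its units lift to units. A map $D\to B_*/I$ with $x\ne0$ is a homomorphism $\Lambda^n\Gamma\to\Gm$ over $\kappa$ that is not divisible by $p$, that is, an isomorphism.
\end{proof}

\section{The Koszul resolution}\label{sec:koszul}

It remains to prove Theorem \ref{thm:resolution}.

\begin{cnstr}
For $U\subset\{1,\dots,h\}$, put $k_U=k-\sum_{j\in U}(p^j-1)$. Then $k_\emptyset=k$ and $k_{\{1,\dots,h\}}=n$. The Koszul complex of $v_1,\dots,v_h$ acting on $\BP\langle h\rangle$ gives a complex of Hopf algebras and comodules
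\[H^{(0)}\to H^{(1)}\to\cdots\to H^{(h)},\qquad H^{(s)}=\bigotimes_{|U|=s}H_{k_U}.\]
Dually, we have a complex of group schemes $G^{(h)}\to\cdots\to G^{(1)}\to G^{(0)}=G$. For $s\ge1$ the algebra $H^{(s)}$ is polynomial, on generators of degrees divisible by $2d$.
\end{cnstr}

\subsection{Exactness over a field}

\begin{prop}\label{prop:field}
Let $\BP_*\to\kappa$ be a map to a field, of height $m\le n$. The complex of Hopf algebras $\kappa\to\kappa\otimes H^{(0)}\to\cdots\to\kappa\otimes H^{(h)}\to\kappa$ is exact, with two exceptions:
\begin{enumerate}
\item If $m=0$, the cokernel at $H^{(h)}=H_n$ is the polynomial algebra on the bottom class.
\item If $m=n$, the kernel at $H^{(0)}=H_k$ is $\kappa\otimes_CD$.
\end{enumerate}
\end{prop}

\begin{proof}
We may extend $\kappa$ and change the formal group law by an isomorphism. So it suffices to treat the additive law over $\Q$ and the Honda laws over $\F_p$, for which $[p](s)=s^{p^m}$.

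We first compute the homology of the complex of primitives. By Lemma \ref{lem:susp}, this is the Koszul complex of $w_1,\dots,w_h$ acting on the indecomposables of the $H_j$. Its terms run from weight $k-1$ to weight $n-1$.

We compare it with the Koszul complex of all the $w_i$ acting on $\mathcal Q_*$, again ending in weight $n-1$. For $i\ge n$ and $1\le j<\nu(i-1)$, the three spaces in the fibration
\[W_{i,2j+2p^i-2}\xrightarrow{\ v_i\ }W_{i,2j}\to W_{i-1,2j}\]
have even polynomial homology. Their indecomposables therefore form a split short exact sequence. In a given degree only finitely many $w_i$ contribute. We eliminate them one at a time, from the largest $i$ down to $i=n$. When we eliminate $w_i$, its targets have weight at most
\[n-1+\sum_{l=1}^{i-1}(p^l-1)=\nu(i-1)-1-(i-n)<\nu(i-1),\]
so the exact sequence applies. The two Koszul complexes are thus quasi-isomorphic.

By Recollection \ref{rec:RW}, the larger complex computes $\Tor^{\mathcal B}(\mathcal B/(r),\mathcal B/(w))$ in weight $n-1$. So does the Koszul complex of $r_1,r_2,\dots$ acting on $\mathcal B/(w)=\BP_*[b_1,b_p,\dots]$. All of these are bounded below complexes of free $\BP_*$-modules, so the comparisons survive base change to $\kappa$. Modulo the $w_i$, the element $r_i$ is the coefficient of $s^{p^i}$ in $b([p](s))-p\,b(s)$. There are two cases.
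\begin{itemize}
\item If $m=0$, then $r_i=(p^{p^i}-p)b_{p^i}$. The Koszul homology is $\Q[b_1]$, in homological degree $0$.
\item If $m\ge1$, then $r_i=0$ for $i<m$, and $r_i=b_{p^{i-m}}$ for $i\ge m$. The Koszul homology is an exterior algebra on $m-1$ classes of weight $1$ and homological degree $1$.
\end{itemize}
Now take weight $n-1$. The complex of primitives is exact if $0<m<n$. If $m=0$, its homology is spanned by the bottom class of $H^{(h)}$. If $m=n$, its homology is one-dimensional and lies in $H^{(0)}$.

Over $\Q$, a connected bicommutative Hopf algebra is the symmetric algebra on its primitives. This settles $m=0$.

If $m=n$, place $\kappa\otimes D$ at the front. The result is still a complex, because a Hopf algebra map from an ind-\'etale algebra to a polynomial algebra is trivial. The primitives of $\kappa\otimes D$ are spanned by $x$, whose image is nonzero. So the enlarged complex is exact on primitives.

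For $m\ge1$, pass to Dieudonn\'e modules \cite[V, \S1]{DG}. Connected bicommutative Hopf algebras over $\F_p$ correspond, by an exact equivalence, to modules on which the Verschiebung $V$ is locally nilpotent. The primitives correspond to $\ker V$. Each of our Hopf algebras is dual to a power series ring, so $V$ is surjective on each term. Since the complex of kernels of $V$ is exact, $V$ is bijective on homology. It is also locally nilpotent there, so the homology vanishes.
\end{proof}

\subsection{Exactness in families}
Our groups are not of finite presentation, so we record the form of the fiberwise flatness criterion that we need.

\begin{lem}\label{lem:flat}
Let $S$ be Noetherian and let $A\to B$ be a map of flat $S$-algebras. If it is flat over every residue field of $S$, then it is flat.
\end{lem}

\begin{proof}
Suppose not. Choose an ideal $\mathfrak a\subset S$ that is maximal subject to $\Tor^A_{>0}(M,B)\ne0$ for some $A/\mathfrak aA$-module $M$. By extensions and filtered colimits, these Tor groups vanish for any module each of whose elements is killed by an ideal strictly larger than $\mathfrak a$.

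If $st\in\mathfrak a$ with $s,t\notin\mathfrak a$, the sequence $0\to sM\to M\to M/sM\to0$ gives a contradiction. So $\mathfrak a$ is prime; let $\kappa$ be its residue field. The kernel and cokernel of $M\to M\otimes_S\kappa$ have no higher Tor. Neither does $M\otimes_S\kappa$, by hypothesis. Hence $M$ has none, a contradiction.
\end{proof}

From now on all group schemes are taken over $J$. For $1\le s\le h$, let $N^{(s)}$ be the kernel of $G^{(s)}\to G^{(s-1)}$.

\begin{prop}\label{prop:flat}
Over $J$, the following hold.
\begin{enumerate}
\item The map $G^{(1)}\to G$ is flat. Its image consists of all points of height less than $n$, together with the points of height $n$ that map to $0$ in $\Delta$.
\item For $1\le s<h$, the map $G^{(s+1)}\to N^{(s)}$ is faithfully flat.
\item $N^{(h)}=\Spec J[t,t/p,t/p^2,\dots]$, where $t$ is primitive of degree $2n$.
\end{enumerate}
\end{prop}

\begin{proof}
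First work over the Noetherian ring $E(n)_*$. Over a field, an inclusion of commutative Hopf algebras is faithfully flat. The zero section of a pro-finite \'etale group is also flat. So Proposition \ref{prop:field} shows that $G^{(1)}\to G$ is flat on fibers, with the stated image. By Lemma \ref{lem:flat} it is flat. Its kernel $N^{(1)}$ is therefore flat over the base. The same argument now shows that $G^{(2)}\to N^{(1)}$ is faithfully flat, and so on.

At the end, $N^{(h)}$ is flat, with trivial fibers in characteristic $p$. A flat module over a Noetherian ring vanishes if all its fibers do. Hence the augmentation ideal of $\cO(N^{(h)})$ vanishes modulo $p$, and so it is a $\Q$-vector space.

These statements descend to $J$. Indeed, $J\otimes_{\BP_*}\BP_*E(n)$ is flat over $J$ by Landweber exactness, and faithfully flat because every point of $J$ has height at most $n$. Over this ring the comodule structure identifies the two base changes of our complex.

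Finally, over $J\otimes\Q$ the formal group is additive, so $N^{(h)}_\Q=\Ga$ by Proposition \ref{prop:field}(1). Thus $\cO(N^{(h)})=J\oplus t(J\otimes\Q)[t]$, which is (3).
\end{proof}

Call a functor $M$ from $J$-algebras to abelian groups \emph{acyclic} if the complex
\[0\to M(S)\to M(S')\to M(S'\otimes_SS')\to\cdots\]
is exact for every faithfully flat map $S\to S'$. Products of copies of $\Ga$ are acyclic. Acyclicity satisfies two-out-of-three for short exact sequences of functors, and it passes to limits of towers of surjections. A torsor over an affine scheme for an acyclic flat affine group is trivial.

For $s\ge1$ the group $G^{(s)}$ is acyclic. To see this, note that the polynomial generators of degree at most $e$ generate a Hopf subalgebra. This exhibits $G^{(s)}$ as the limit of a tower of surjections whose kernels are vector groups.

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
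The group $N^{(h)}$ has nontrivial torsors, so we first modify the end of the complex. Let $\mathbb V=\prod_{i\ge0}\Ga$, with coordinates $t_i$ of degree $2n$. By Proposition \ref{prop:flat}(3), $N^{(h)}$ is the kernel of
\[\mathbb V\to\mathbb V,\qquad(t_i)\mapsto(t_i-pt_{i+1}).\]
This map is faithfully flat, by Lemma \ref{lem:flat} applied over $\Z_{(p)}$. Form the pushout
\[\widetilde G=(G^{(h)}\times\mathbb V)/N^{(h)}.\]
It is a $G^{(h)}$-torsor over $\mathbb V$, hence a trivial one. So $\widetilde G$ is polynomial and acyclic. The induced map $\widetilde G\to G^{(h-1)}$ has kernel $\mathbb V$. It has the same image and the same flatness properties as the map from $G^{(h)}$. Replace $G^{(h)}$ by $\widetilde G$, and accordingly $N^{(h)}$ by $\mathbb V$. After this replacement, let $P=G^{(1)}$.

We claim that each $N^{(s)}$ is acyclic and stably polynomial. This is clear for $s=h$. If it holds for $s+1$, then $G^{(s+1)}\to N^{(s)}$ is a trivial $N^{(s+1)}$-torsor. It is therefore surjective on points, and $N^{(s)}$ is acyclic by two-out-of-three. Moreover $N^{(s)}\times N^{(s+1)}\cong G^{(s+1)}$ as schemes, so $N^{(s)}$ is stably polynomial. The case $s=1$ proves (1).

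Let $G^\circ(S)$ be the kernel of $G(S)\to\Delta(S/I)$. The map $\partial$ lands in $G^\circ$, as can be checked at the Honda law by descent. For $g\in G^\circ(S)$, the fiber of $\partial$ over $g$ is faithfully flat over $S$, by Proposition \ref{prop:flat}(1). It is thus an $N^{(1)}$-torsor, and so it has an $S$-point. This proves exactness at $G(S)$. It also shows that $G^\circ=P/N^{(1)}$ is acyclic.

Finally, let $\delta\in\Delta(S/I)$. We first lift it over a faithfully flat extension. Since $D$ is a union of finite \'etale $C$-algebras, the map $\delta\colon S/I\otimes_CD\to S/I$ is a localization at a set of idempotents. Lift their images to elements of degree $0$ in $S\otimes_{\BP_*}H_k$, and let $S''$ be the localization at these lifts. Then $S''$ is flat over $S$, and the tautological point of $G(S'')$ lifts $\delta$. The ring $S''/I$ is the coordinate ring of the fiber of $G\to\Delta$ over $\delta$. That fiber surjects onto $\Spec S/I$, by Proposition \ref{prop:field}(2). Hence
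\[S'=S''\times\prod_{j<n}S[v_j^{-1}]\]
is faithfully flat over $S$. On the factors $S[v_j^{-1}]$ the ideal $I$ becomes the unit ideal, so the zero point lifts $\delta$ there. We obtain a lift $g'\in G(S')$.

The difference of the two pullbacks of $g'$ to $S'\otimes_SS'$ is a $1$-cocycle with values in $G^\circ$. Since $G^\circ$ is acyclic, we may correct $g'$ by an element of $G^\circ(S')$ so that it descends to $S$. The descended point lifts $\delta$.
\end{proof}

\begin{thebibliography}{RWY98}

\bibitem[AS01]{AS} M.~Ando and N.~P.~Strickland, \emph{Weil pairings and Morava $K$-theory}, Topology \textbf{40} (2001), 127--156.

\bibitem[BJW95]{BJW} J.~M.~Boardman, D.~C.~Johnson and W.~S.~Wilson, \emph{Unstable operations in generalized cohomology}, Handbook of Algebraic Topology, North-Holland, 1995, 687--828.

\bibitem[BSY22]{BSY} R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

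\bibitem[CHY19]{CHY} H.~Chatham, J.~Hahn and A.~Yuan, \emph{Wilson spaces, Snaith constructions, and elliptic orientations}, arXiv:1910.04616.

\bibitem[DG70]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[HL13]{HL} M.~J.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[Jou73]{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[KW01]{KW} T.~Kashiwabara and W.~S.~Wilson, \emph{The Morava $K$-theory and Brown--Peterson cohomology of spaces related to $BP$}, J. Math. Kyoto Univ. \textbf{41} (2001), 43--95.

\bibitem[Rav86]{Rav} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[RW77]{RW77} D.~C.~Ravenel and W.~S.~Wilson, \emph{The Hopf ring for complex cobordism}, J. Pure Appl. Algebra \textbf{9} (1977),241--280.

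\bibitem[RW80]{RW80} D.~C.~Ravenel and W.~S.~Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem[RWY98]{RWY} D.~C.~Ravenel, W.~S.~Wilson and N.~Yagita, \emph{Brown--Peterson cohomology from Morava $K$-theory}, $K$-Theory \textbf{15} (1998), 147--199.

\bibitem[Sna79]{Snaith} V.~P.~Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~221.

\bibitem[Wes17]{Westerland} C.~Westerland, \emph{A higher chromatic analogue of the image of $J$}, Geom. Topol. \textbf{21} (2017), 1033--1093.

\bibitem[Wil75]{Wilson} W.~S.~Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology. Part II}, Amer. J. Math. \textbf{97} (1975), 101--123.

\end{thebibliography}

\end{document}
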